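\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[ruled]{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\op}[1]{\textnormal{\textsc{#1}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Dynamic Long Paths via Bridges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k\in\N$ be a parameter. Dadush, Pilipczuk, Reinald, Soko\l{}owski, and W\l{}odarczyk showed how to maintain a fully dynamic $n$-vertex graph so as to decide, for query vertices $s$ and $t$, whether some $(s,t)$-path has length at least $k$. Their amortized time per operation is $2^{\Oh(k^3)}\log n+\Oh(\log^2 n\log^2\log n)$. Their proof uses dynamic treewidth, the Bodlaender--Kloks automaton, and a modified data structure for dynamic biconnectivity.

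We give a simpler proof that uses none of these tools and improves the first term to $2^{\Oh(k^2\log k)}\log n$. The main observation is that it suffices to test edges for being bridges, one at a time, and to remember the answers. A short counting argument shows that on average only $\Oh(k^2\log n)$ answers per operation go out of date.
\end{abstract}

\section{Introduction}

A \emph{parameterized dynamic data structure} keeps track of the answer to a hard problem while the input changes. Its running time may depend badly on a parameter, but should depend only mildly on the input size. Detecting long paths is a basic problem in this area. Recently, Dadush, Pilipczuk, Reinald, Soko\l{}owski, and W\l{}odarczyk~\cite[Theorem~1.1]{DPRSW} solved the version in which the endpoints of the path are given in the query. We give a simpler proof of their theorem, in the following slightly stronger form.

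\begin{theorem}\label{thm:main}
Let $k\in\N$. An $n$-vertex graph $G$, initially edgeless, can be maintained deterministically under the operations
\begin{itemize}[nosep]
\item $\op{Insert}(u,v)$ and $\op{Delete}(u,v)$: add or remove the edge $uv$;
\item $\op{LongPath}(s,t)$: report whether $G$ has an $(s,t)$-path of length at least $k$;
\end{itemize}
in amortized time $2^{\Oh(k^2\log k)}\log n+\Oh(\log^2 n\log^2\log n)$ per operation, after $\Oh(n)$-time initialization.
\end{theorem}

In~\cite{DPRSW} the first term is $2^{\Oh(k^3)}\log n$ and the initialization takes time $2^{\Oh(k^3)}n$. That proof stores a subgraph of bounded treewidth in Korhonen's dynamic treewidth data structure~\cite{Korhonen}, and runs the Bodlaender--Kloks automaton~\cite{BK} to decide which insertions to postpone. To retrieve the postponed edges of a given block, it extends the internals of the dynamic biconnectivity data structure of Holm, Nadara, Rotenberg, and Soko\l{}owski~\cite{HNRS}. The same paper has companion results on detours and path parity, which we do not reprove.

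Our proof uses three data structures, all unmodified: dynamic trees~\cite{ST}, a dynamic spanning forest~\cite{HLT}, and a dynamic test for bridges~\cite{HRT}. The third serves only to speed things up. With the two textbook structures alone, the same proof gives Theorem~\ref{thm:main} with $\Oh(k^2\log^3 n)$ as the second term.

Long paths without prescribed endpoints were treated earlier by Alman, Mnich, and Vassilevska Williams~\cite{AMW} and by Chen et al.~\cite{Chen}. The latter work, building on that of Dvo\v{r}\'ak, Kupec, and T\r{u}ma~\cite{DKT}, also detects long cycles, with parameter dependence $2^{\Oh(k^4)}$, by maintaining an optimal elimination forest of every block. Our way of storing blocks follows these two papers: we group subtrees by their neighborhoods, unfold and rebuild only a few of them, and merge and split blocks along short paths. We do not need optimal forests, so we can use the folklore decomposition that recursively deletes a longest path.

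\paragraph*{Techniques.}
We keep the outer strategy of~\cite{DPRSW}, which adapts the postponed insertions of Eppstein et al.~\cite{EGIS}. We maintain a well-behaved subgraph $H$ of $G$; for us, this means that no block of $H$ has a path of length $4k^2$. A query adds the edge $st$ and moves postponed edges from its block of $G$ into $H$. If one of them does not fit, the answer is yes. If all of them fit, the answer can be read from $H$. The difficulty is to find the postponed edges of one block.

Here we take a different route. Let $S$ consist of a spanning forest $F$ of $H$ and all postponed edges. If the edges of $F$ in a block $B$ of $H$ are all bridges of $S$, then $B$ is already a block of $G$. Otherwise, any cycle of $S$ through one of them contains a postponed edge that we want. The block $B$ may be huge, but we test its forest edges one by one anyway, and we remember each bridge until it stops being one. The tested edges are all close to $s$, and this alone implies that few tests are needed (Lemma~\ref{lem:count}). The count uses a binary tree over time, as in P\u{a}tra\c{s}cu and Demaine~\cite{PD}, and compresses the unchanged part of the graph, as in Eppstein's offline algorithms~\cite{Eppstein}.

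\section{Preliminaries}

Graphs are undirected and simple, paths do not repeat vertices, and the length of a path is its number of edges. We work in the word RAM model with words of $\Omega(\log n)$ bits, and we look up edges by their endpoints in a balanced search tree. Queries with $s=t$ are trivial, and for $k\leq 1$ the remaining queries only ask about connectivity. We therefore assume that $s\neq t$ and $k\geq 2$. Throughout, we set
\[ \ell=4k^2 \]
and call a graph \emph{short} if it has no path of length $\ell$.

\subsection{Combinatorial properties of graphs}

\paragraph{Blocks and bridges.}
A \emph{bridge} is an edge that lies on no cycle. A \emph{block} is a bridge or a maximal $2$-connected subgraph. The blocks partition the edge set, and two distinct edges share a block exactly when they lie on a common cycle. We use two more standard facts.
\begin{enumerate}[label=(B\arabic*)]
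\item\label{B1} A path with both ends in a block is contained in that block.
\item\label{B2} Let $Q$ be a path between non-adjacent vertices $u$ and $v$. Adding $uv$ merges this edge and all blocks containing an edge of $Q$ into one block, and leaves the other blocks intact. The merged blocks form a chain: they intersect $Q$ in consecutive subpaths, and the only vertices they share are the common ends of these subpaths.
\end{enumerate}

\subsection{Dynamic data structures}

\paragraph{Dynamic forests and bridges.}
These are the three results that we import.

\begin{theorem}\label{thm:tools}
The following deterministic data structures exist for graphs on $n$ vertices. All times are amortized.
\begin{enumerate}[(i),nosep]
\item \textup{\cite{ST}} A forest whose edges have $\Oh(1)$ possible colors can be maintained in time $\Oh(\log n)$ per operation under linking, cutting, and recoloring. Given $u$ and $v$, in the same time one can test whether there is a $(u,v)$-path, get its first edge, and get an edge of a given color on it, if there is one.
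\item \textup{\cite[Section~3]{HLT}} A spanning forest of a fully dynamic graph can be maintained in time $\Oh(\log^2 n)$ per update, so that each update changes $\Oh(1)$ edges of the forest.
\item \textup{\cite[Theorem~1]{HRT}} A fully dynamic graph can be maintained in time $\Oh(\log^2 n\log^2\log n)$ per update, so that one can test in time $\Oh(\log n)$ whether a given edge is a bridge.
\end{enumerate}
\end{theorem}

The color search in (i) is a path minimum query with $0/1$ costs, in one copy of the forest per color. All three structures are set up on an edgeless graph in time $\Oh(n)$, as the records of a vertex can be allocated when it first gets an edge.

We write \op{br} for the combination that stores an edge-colored graph in both (ii) and (iii), and stores the spanning forest from (ii) in (i). Its edge updates take time $\Oh(\log^2 n\log^2\log n)$. Recoloring an edge and the following two queries take time $\Oh(\log n)$:
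\begin{itemize}[nosep]
\item $\op{IsBridge}(e)$: test whether $e$ is a bridge;
\item $\op{Find}(u,v,c)$: return an edge of color $c$ on the $(u,v)$-path of the spanning forest, if there is one.
\end{itemize}

\paragraph{Dynamic short blocks.}
We also need to store a graph whose blocks are short. The next lemma is proved in full in Appendix~\ref{app:blocks}, where the only data structures used are balanced trees and Theorem~\ref{thm:tools}(i).

\begin{lemma}\label{lem:blocks}
There is a deterministic data structure \op{sb}, initialized in time $\Oh(n)$, that maintains an $n$-vertex graph $H$ in which every block is short, together with a spanning forest $F$ of $H$. It supports the following operations in amortized time $\ell^{\Oh(\ell)}\log n$:
\begin{itemize}[nosep]
\item $\op{Add}(e)$: abort if the block of $H+e$ containing $e$ is not short; otherwise add $e$ to $H$, and also to $F$ if it joins two components;
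\item $\op{Remove}(e)$: remove $e$ from $H$ and $F$, adding at most one replacement edge to $F$;
\item $\op{Longest}(st)$: for an edge $st$ of $H$, return the maximum length of an $(s,t)$-path in $H$.
\end{itemize}
Moreover, each edge of $F$ is labeled \emph{certified} or \emph{uncertified}, and is uncertified when it enters $F$. Changing a label and the following query take time $\ell^{\Oh(\ell)}+\Oh(\ell\log n)$:
\begin{itemize}[nosep]
\item $\op{Uncertified}(e)$: return an uncertified edge of $F$ in the block of $e$, or \textsf{Null} if there is none.
\end{itemize}
\end{lemma}

\section{Dynamic \texorpdfstring{$(s,t)$}{(s,t)}-Path}

We first recall why a block that is not short settles a query. We then describe the data structure and bound its running time.

\subsection{Extracting long paths from blocks}

The next lemma is classical and goes back to Dirac~\cite{Dirac}; see also~\cite[Proposition~6.2]{Sparsity}. We include the standard proof.

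\begin{lemma}\label{lem:dirac}
If a block $K$ is not short, then any two distinct vertices $s,t$ of $K$ are joined by a path of length at least $k$.
\end{lemma}
\begin{proof}
Let $P$ be a path of length $4k^2$ in $K$. As $K$ is $2$-connected, some cycle $C$ passes through both ends of $P$. If $C$ has fewer than $2k$ vertices, then they cut $P$ into fewer than $2k$ subpaths. One of these has length at least $2k$, and it forms a cycle with an arc of $C$. In either case, $K$ has a cycle of length at least $2k$. By Menger's theorem, $s$ and $t$ can be linked to this cycle by two disjoint, possibly trivial, paths. Joining them by the longer arc gives the required path.
\end{proof}

\subsection{Answering queries with bridge tests}

\paragraph{Dynamic data structure.}
We maintain a subgraph $H\subseteq G$, and call the edges of $G$ outside $H$ \emph{pending}. We use two auxiliary structures:
\begin{itemize}[nosep]
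\item \op{sb} stores $H$ and its spanning forest $F$;
\item \op{br} stores the graph $S$ formed by $F$ and all pending edges, with each edge colored \emph{pending}, \emph{certified}, or \emph{uncertified}.
\end{itemize}
Every change to $F$, to its labels, or to the set of pending edges is copied to \op{br}. Our invariant is that
\begin{equation}\label{eq:inv}
\text{every certified edge is a bridge of $S$.}\tag{$\star$}
\end{equation}
Only the insertion of an edge $uv$ into $S$ can destroy a bridge, and the bridges it destroys are exactly those on the $(u,v)$-path of any spanning forest of $S$. So just before such an insertion, we call $\op{br.Find}(u,v,\text{certified})$ until it finds nothing, and \emph{revoke} the certificate of each edge found by labeling it uncertified.

The operation $\op{Insert}(u,v)$ makes $uv$ a pending edge. The operation $\op{Delete}(u,v)$ discards $uv$ if it is pending, and calls $\op{sb.Remove}(uv)$ otherwise. For $\op{LongPath}(s,t)$ we may assume that $st\in E(G)$. Indeed, this edge does not affect the answer when $k\geq 2$, so if it is missing, we insert it before the query and delete it afterwards. The query itself is Algorithm~\ref{alg:query}.

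\begin{algorithm}
\caption{$\op{LongPath}(s,t)$, assuming $st\in E(G)$}\label{alg:query}
\begin{algorithmic}[1]
\If{$st$ is pending and $\op{sb.Add}(st)$ aborts}
    \State \Return \textbf{Yes}
\EndIf
\While{$g\gets\op{sb.Uncertified}(st)$ is not \textsf{Null}}
    \If{$\op{br.IsBridge}(g)$}
        \State certify $g$
    \Else
        \State $f\gets$ a pending edge on a cycle of $S$ through $g$
        \If{$\op{sb.Add}(f)$ aborts}
            \State \Return \textbf{Yes}
        \EndIf
    \EndIf
\EndWhile
\State \Return whether $\op{sb.Longest}(st)\geq k$
\end{algorithmic}
\end{algorithm}

To obtain $f$, we take $g=xy$ out of \op{br}, call $\op{br.Find}(x,y,\text{pending})$, and put $g$ back. Since $g$ is not a bridge, the path searched by \op{Find} exists and forms a cycle with $g$. This cycle has a pending edge because $F$ is a forest. We do not regard the temporary removal of $g$ as a change of $S$, and it revokes nothing.

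\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg:query} terminates with the correct answer.
\end{lemma}
\begin{proof}
Each completed iteration certifies an edge or uses up a pending edge. The loop inserts nothing into $S$ and thus revokes nothing, so it terminates.

Let $K$ be the block of $G$ containing $st$. Once $st$ is in $H$, let $B\subseteq K$ be the current block of $H$ containing $st$. Every edge $f$ passed to \op{Add} belongs to $K$, as it equals $st$ or shares a cycle with an edge of $B$. If the call aborts, then the block of $H+f$ containing $f$ is not short. This block is a subgraph of $K$, so the answer \textbf{Yes} is correct by Lemma~\ref{lem:dirac}.

Suppose now that the loop ends without an abort. By~\eqref{eq:inv}, all edges of $F$ in $B$ are bridges of $S$. We claim that $B=K$. Otherwise some cycle of $G$ contains both $st$ and an edge outside $B$. This cycle contains a path that joins distinct vertices $x,y$ of $B$ and uses no edge of $B$. Replace each edge of $H$ on that path by the path of $F$ between its ends, which by~\ref{B1} also uses no edge of $B$. We obtain an $(x,y)$-walk in $S-E(B)$. On the other hand, the $(x,y)$-path of $F$ lies in $B$ by~\ref{B1}. Its edges are therefore not bridges of $S$, a contradiction.

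Hence $B=K$. By~\ref{B1}, all $(s,t)$-paths of $G$ lie in $K\subseteq H$, so the last line returns the correct answer.
\end{proof}

\subsection{Counting the bridge tests}

One query may certify many edges, and one insertion may revoke many certificates. The next lemma shows that this cannot happen often.

\begin{lemma}\label{lem:count}
During the first $m$ operations, \op{sb.Add} is called $\Oh(m)$ times, $S$ changes $\Oh(m)$ times, and $\Oh(\ell m\log n)$ certificates are issued.
\end{lemma}
\begin{proof}
An operation creates at most one pending edge, and a call to \op{Add} either uses up a pending edge or ends a query. So there are $\Oh(m)$ such calls. Each of them removes at most one edge from $S$, and apart from that, an operation changes $\Oh(1)$ edges of $S$. A certificate that is never revoked lasts as long as its edge stays in $S$, so there are $\Oh(m)$ of those. It remains to count the revoked ones.

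Divide the execution into $M=\Oh(m)$ \emph{steps}. A step is either the insertion or deletion of one edge of $S$, including the revocations it causes, or a run of certifications within one query during which $S$ does not change. The \emph{terminals} of a step are the two ends of the edge in the first case, and the query vertex $s$ in the second. Add empty steps to make $M$ a power of two, and split the sequence of steps into halves recursively. Charge each revoked certificate to the unique resulting interval in whose first half it is issued and in whose second half it is revoked. We claim that an interval $I$ of $q$ steps is charged at most $\min(n,9\ell q)$ times. This suffices, because
\[
\sum_{q=2,4,8,\dots}\frac{M}{q}\cdot\min(n,9\ell q)\;\leq\; 9\ell M\log_2 n+2M,
\]
as one sees by separating the terms with $q\leq n$ from those with $q>n$.

The certificates charged to $I$ are all in force at its midpoint. Hence they belong to distinct edges of a forest, and there are fewer than $n$ of them. For the other bound, let $Z$ be the set of the at most $2q$ terminals of the steps of $I$, and let $S_I$ be the graph of the edges that are in $S$ throughout $I$. At most $q$ other edges appear in $S$ during $I$, and they have both ends in $Z$. Consider an edge $g$ of $S_I$ with a certificate charged to $I$. It has three properties.
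\begin{enumerate}[(a)]
\item \emph{It is a bridge of $S_I$.} Indeed, it was a bridge of $S\supseteq S_I$ when it was certified.
\item \emph{It lies on a path of $S_I$ with both ends in $Z$.} The insertion that revoked the certificate closed a cycle through $g$. Take the maximal subpath of this cycle that contains $g$ and lies in $S_I$.
\item \emph{It is the last edge of a path of $S_I$ that starts in $Z$ and has length at most $\ell$.} When $g$ was certified, it was in one block of $H$ with the query vertex $s\in Z$. The path of $F$ that started at $s$ and ended with $g$ was contained in this short block by~\ref{B1}. Take its maximal suffix that lies in $S_I$.
\end{enumerate}
Contract all non-bridges of $S_I$. The result is a forest in which (b) and (c) still hold, with $Z$ replaced by its image. Let $W$ be the union of all paths of this forest with both ends in $Z$. Every leaf of $W$ is in $Z$, so $W$ has at most $|Z|$ vertices of degree at least three. Cutting $W$ at these vertices and at $Z$ splits it into at most $2|Z|\leq 4q$ paths. By (b), the path in (c) extends beyond $g$ to a vertex of $Z$, so it lies in $W$. Thus $g$ is among the first $\ell$ or the last $\ell$ edges of one of those $4q$ paths. Altogether, $I$ is charged at most $8\ell q+q\leq 9\ell q$ times.
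\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Queries are answered correctly by Lemma~\ref{lem:correct}, and \op{sb} and \op{br} are initialized in time $\Oh(n)$. Finding, testing, and certifying an edge, and later revoking its certificate, take time $\ell^{\Oh(\ell)}+\Oh(\ell\log n)$ in total. All other work amounts to $\Oh(1)$ calls to \op{sb} and \op{br} per operation and per call to \op{Add}. By Lemma~\ref{lem:count}, the amortized time per operation is
\[
\ell^{\Oh(\ell)}\log n+\Oh(\ell^2\log^2 n)+\Oh(\log^2 n\log^2\log n).
\]
If $\ell\leq\log\log n$, then the last term absorbs the middle one. Otherwise $\log n<2^{\ell}$, and the first term absorbs it. Finally, $\ell^{\Oh(\ell)}=2^{\Oh(k^2\log k)}$.
\end{proof}

\section{Conclusions}

Remembered bridge tests are enough to answer long $(s,t)$-path queries. We end with three remarks.
\begin{itemize}
\item Theorem~\ref{thm:tools}(iii) is needed only for speed. One can instead test an edge in time $\Oh(\log^2 n)$ by deleting it, checking whether its ends are connected, and reinserting it. The amortized time then becomes $2^{\Oh(k^2\log k)}\log n+\Oh(k^2\log^3 n)$.
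\item Lemma~\ref{lem:count} relies on the blocks of $H$ being short. A block with no long detour, or with no odd cycle, need not be short. So our argument does not directly give the detour and parity results of~\cite{DPRSW}.
\item Dadush et al.\ expect that the dependence on $k$ can be lowered to $2^{\Oh(k\log k)}$ or $2^{\Oh(k)}$. We fall short of the first bound because of the quadratic loss in Lemma~\ref{lem:dirac}.
\end{itemize}

\appendix

\section{Dynamic short blocks}\label{app:blocks}

Here we prove Lemma~\ref{lem:blocks}. The design is a stripped-down version of those in~\cite{DKT,Chen}, but no result of these papers is needed. All vertex sets called $X$ or $Y$ below have size $\Oh(\ell^4)$; we verify this at the end.

\paragraph{Tables.}
We identify a subgraph with its edge set. Two subgraphs are \emph{$X$-equivalent} if they contain the same vertices of $X$ and some isomorphism between them fixes each of these vertices. An \emph{$X$-table} of a graph $J$ lists one subgraph from each equivalence class of subgraphs of $J$ with at most $\ell$ edges. This notion depends only on $X\cap V(J)$. A table has at most $(|X|+2\ell)^{2\ell}=\ell^{\Oh(\ell)}$ entries, and equivalence can be tested by brute force in time $\ell^{\Oh(\ell)}$. In particular, for $Y\subseteq X$, we can thin an $X$-table to a $Y$-table in time $\ell^{\Oh(\ell)}$.

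Suppose that $J_1$ and $J_2$ are edge-disjoint and share only vertices of $X$. Then an $X$-table of $J_1\cup J_2$ can be computed from $X$-tables of $J_1$ and $J_2$ in time $\ell^{\Oh(\ell)}$, by trying all unions of one entry from each. Indeed, let $A\subseteq J_1\cup J_2$ have at most $\ell$ edges, and let $A_i$ be the entry equivalent to $A\cap J_i$. The two isomorphisms fix the vertices of $X$ and have disjoint domains and disjoint ranges outside $X$. Together they show that $A$ is $X$-equivalent to $A_1\cup A_2$.

\paragraph{Parts.}
Let $J$ be a graph and $X\subseteq V(J)$. A \emph{part} of $(J,X)$ is either an edge with both ends in $X$, or the subgraph $J_C$ formed by all edges incident to a component $C$ of $J-X$. The parts partition the edges of $J$ and share only vertices of $X$. The \emph{boundary} of a part is the set of its vertices in $X$. Note that
\begin{equation}\label{eq:two}
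\text{if $J$ is a block and $|X|\geq 2$, then every boundary has at least two vertices.}
\end{equation}

\begin{lemma}\label{lem:few}
If $J$ is short, then the parts of $(J,X)$ have at most $(|X|+1)^{\ell}$ distinct boundaries.
\end{lemma}
\begin{proof}
Otherwise, by the Sauer--Shelah lemma~\cite{Sauer}, there is an $(\ell+1)$-element set $\{x_0,\dots,x_\ell\}\subseteq X$ each subset of which is its intersection with some boundary. So there are distinct parts $J_1,\dots,J_\ell$ such that $J_i$ contains $x_{i-1}$ and $x_i$. Each $J_i$ has an $(x_{i-1},x_i)$-path with no inner vertex in $X$. These paths join into a path of length at least $\ell$, a contradiction.
\end{proof}

\paragraph{Representations.}
Let $J$ be short. A \emph{representation} of $(J,X)$ is a list of \emph{bundles}, one for each boundary $Y$ that occurs. The bundle of $Y$ is a balanced binary tree whose leaves are the parts with boundary $Y$. A leaf $J_C$ recursively holds a representation of $(J_C,\,Y\cup V(P))$, where $P$ is a longest path of $C$.

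Any two longest paths of a connected graph intersect, so the paths $P$ get strictly shorter as we descend. Thus there are at most $\ell$ nested levels. The whole representation is a tree of height $\Oh(\ell\log n)$ with one bottom leaf per edge of $J$. Each edge points to its leaf, and each node points to its parent.

Every node in the bundle of $Y$ stores a $Y$-table of the union of the parts below it, and the number of uncertified edges of $F$ in this union. By Lemma~\ref{lem:few}, a list has $\ell^{\Oh(\ell)}$ bundles. Hence the data of any node can be computed from its children in time $\ell^{\Oh(\ell)}$, and so can an $X$-table of $J$ from the roots of the top-level bundles. Inserting or deleting a leaf of a top-level bundle takes time $\ell^{\Oh(\ell)}\log n$; we create and discard bundles as needed. A whole bundle is moved to another list by changing the parent pointer of its root. We use two procedures that change $X$.

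\paragraph{Exposing an edge.}
To \emph{expose} an edge $e$, we repeat the following as long as $e$ lies in a part of the form $J_C$. We delete this leaf from its bundle, move the bundles it holds to the top-level list, and add the vertices of its path $P$ to $X$. The boundaries of the moved bundles meet $P$, so they differ from those already present. After at most $\ell$ rounds, $e$ is a top-level leaf and both its ends are in $X$. This takes time $\ell^{\Oh(\ell)}\log n$ and adds at most $\ell^2$ vertices to $X$.

\paragraph{Shrinking.}
To \emph{shrink} to a set $Y\subseteq X$ is to turn a representation of $(J,X)$ into one of $(J,Y)$. Bundles whose boundary is contained in $Y$ already consist of parts of $(J,Y)$, and we keep them. Every other bundle lies within $J_C$ for a single component $C$ of $J-Y$, and this component meets $X$. We sort these bundles by component using their boundaries alone: two vertices of $X\setminus Y$ are connected in $J-Y$ exactly when they are connected in the graph on $X\setminus Y$ that joins vertices sharing a boundary.

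For each such $C$, its bundles form a representation of $(J_C,\,X\cap V(J_C))$. From its table we take a longest path $P$ that avoids $Y$, which is a longest path of $C$, and we expose the edges of $P$. (If $C$ is a single vertex, then $P=C$, and this vertex is in $X$ already.) We recursively shrink this representation to $(Y\cap V(J_C))\cup V(P)$. The result is a valid leaf for $J_C$, and we insert it into the bundle of $Y\cap V(J_C)$.

The paths $P$ get strictly shorter along the recursion, so its depth is at most $\ell$. Each call makes at most $|X|=\Oh(\ell^4)$ recursive calls. Hence there are $\ell^{\Oh(\ell)}$ calls, and shrinking takes time $\ell^{\Oh(\ell)}\log n$.

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
We store $F$ using Theorem~\ref{thm:tools}(i), and we keep a representation of $(B,\emptyset)$ for every block $B$ of $H$. To change a label, we update the counters above the leaf of the edge. For $\op{Uncertified}(e)$, we climb from the leaf of $e$ to the root and descend along non-zero counters, scanning $\Oh(\ell)$ lists of bundles on the way. Both take time $\ell^{\Oh(\ell)}+\Oh(\ell\log n)$.

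For $\op{Longest}(st)$, we expose $st$ in its block, which contains all $(s,t)$-paths by~\ref{B1}. We read the answer from the table and shrink to $\emptyset$.

For $\op{Add}(uv)$, if $u$ and $v$ are in different trees of $F$, we link them and create a one-edge block. Otherwise we trace the $(u,v)$-path $Q$ of $F$, and abort if its length reaches $\ell$. We then expose each edge of $Q$ in its block. By~\ref{B2}, the new block is the union of $uv$ and these blocks, which share only vertices of $Q$. So we can compute its table and see whether it has a path of length $\ell$. If it has, we shrink the old blocks back to $\emptyset$ and abort. If not, we put all their bundles in one list; by~\eqref{eq:two}, no boundary occurs twice. We then insert the leaf $uv$ and shrink to $\emptyset$.

For $\op{Remove}(uv)$, we expose $uv$ in its block $B$ and delete its leaf. If nothing remains, then $uv$ was a bridge, and we cut it from $F$. Otherwise the table of $B-uv$ provides a $(u,v)$-path $Q$. If $uv$ is in $F$, we cut it and link the two resulting trees by an edge of $Q$. Next, we expose the edges of $Q$ and shrink to $V(Q)$. By~\ref{B2}, the blocks of $B-uv$ form a chain along $Q$. Each part lies in one of these blocks, and by~\eqref{eq:two}, applied to $B$, its boundary tells us which. An inner vertex $x$ of $Q$ is shared by two blocks exactly when it separates $u$ from $v$, that is, when no boundary meets both components of $Q-x$. We can therefore identify the blocks from the boundaries, distribute the bundles among them, and shrink each to $\emptyset$.

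Each of these three operations uses $\Oh(\ell)$ exposures, shrinkings, and operations on $F$, so it takes amortized time $\ell^{\Oh(\ell)}\log n$. It remains to check the sizes of the sets. An operation starts from $X=\emptyset$ and exposes at most $\ell$ edges itself. Along any branch of the recursion of a shrinking, at most $\ell^2$ more edges are exposed. Each exposure adds at most $\ell^2$ vertices, and a set at a nested level has at most $\ell^2$ vertices outside the top-level set. So all the sets have size $\Oh(\ell^4)$, as assumed.
\end{proof}

\end{document}
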